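\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\hol}{\mathfrak{h}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Yang-Mills flow on gravitational instantons]{Yang-Mills flow on gravitational instantons of non-maximal volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which gravitational instantons satisfy a parabolic gap theorem for the Yang-Mills energy, a question previously answered only in the ALE case. On an ALF space, we prove that Yang-Mills flow carries a connection with regular holonomy at infinity to an instanton of the same charge, provided that its self-dual curvature lies below the elliptic $L^2$ gap and belongs to $L^p$ for some $p<3/2$. The exponent is sharp, and the flow is a deformation retraction. For arbitrary holonomy, convergence follows from smallness in $L^{3/2}\cap L^2$, with a constant independent of the charge and the rank. On spaces of type ALG, ALG$^*$, ALH and ALH$^*$, we show that arbitrarily small, compactly supported self-dual curvature can cause blowup at infinite time.
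\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over an oriented Riemannian 4-manifold, the curvature of a connection $A$ splits into self-dual and anti-self-dual parts, $F_A=F_A^++F_A^-$. One calls $A$ an \emph{instanton} if
$$F_A^+=0,$$
and a \emph{Yang-Mills connection} if
$$D_A^*F_A=0.$$
The first equation implies the second, whose solutions are the stationary points of the \emph{Yang-Mills flow}
\begin{equation}\label{ymf}
\frac{\p A}{\p t}=-D_A^*F_A.
\end{equation}

An \emph{elliptic gap theorem} reverses this implication when $F_A^+$ is small. On $S^4$, such theorems were proved in $L^\infty$ by Bourguignon and Lawson \cite{BL} and in $L^2$ by Min-Oo \cite{MO}. Gursky, Kelleher and Streets \cite{GKS} showed that $\|F_A^+\|_2^2<8\pi^2$ is enough. A \emph{parabolic gap theorem} asserts more, namely that (\ref{ymf}) takes every connection with small $F^+$ to an instanton. Dayaprema and Waldron \cite{DW1}, building on \cite{W1}, proved this on $S^4$ with the same threshold $8\pi^2$.

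The natural noncompact setting for the question is a \emph{gravitational instanton}, that is, a complete noncompact hyperk\"ahler 4-manifold with $L^2$ curvature. Oh and Tataru \cite{OT} treated connections of charge zero on $\R^4$. The strongest result to date is again due to Dayaprema and Waldron \cite{DW2}. On an ALE space asymptotic to $\R^4/\Gamma$, they show that a finite-energy solution of (\ref{ymf}) converges to an instanton if its initial value satisfies
$$\|F^+\|_2^2<\frac{8\pi^2}{|\Gamma|}\qquad\text{and}\qquad F^+\in L^p\ \text{ for some } p<2.$$
The second hypothesis cannot be dropped even on $\R^4$ \cite{GNT,SWZZ}.

By the classification of Sun and Zhang \cite{SZ}, there are five other types of non-flat gravitational instanton: ALF, ALG, ALG$^*$, ALH$^*$ and ALH. Their volume growth has order $3$, $2$, $2$, $4/3$ and $1$, respectively. The ALF spaces include the Taub-NUT and Atiyah-Hitchin metrics, and their flat model $\R^3\times S^1$ is the setting for calorons and magnetic monopoles.

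These five types are left aside in \cite{DW2}, whose argument rests on the Sobolev inequality $\|w\|_4\le C\|\nabla w\|_2$. That inequality fails for all five. Moreover, small energy no longer means that the equation is nearly linear. On $\R^3\times S^1$, for example, any $S^1$-invariant solution of finite energy can be dilated until its energy is as small as we please. Convergence results are available for integrable connections over complete K\"ahler manifolds \cite{Ba,NR}, where $F^+$ obeys a linear heat equation, and Hassell \cite{Ha} has studied the Yang-Mills-Higgs flow on $\R^3$. To our knowledge, however, the parabolic gap question for general connections has remained open for each of the five types.

In this paper we answer it, positively for ALF spaces and negatively for the other four types.

Throughout, $M$ is a connected, complete, noncompact hyperk\"ahler 4-manifold with bounded curvature, oriented by its K\"ahler forms. The structure group $G$ is a closed connected subgroup of $\mathrm{U}(N)$, with $|X|^2=-\Tr X^2$ on its Lie algebra. We call a connection \emph{tame} if its curvature and all covariant derivatives of its curvature are bounded. By Theorem \ref{thm:wp}, a tame connection $A_0$ determines a unique maximal tame solution $A(t)$ of (\ref{ymf}). We say that the flow \emph{converges smoothly} to $A_\infty$ if it exists for all time and $\|\nabla_{A_0}^k(A(t)-A_\infty)\|_\infty\to0$ for every $k\geq 0$.

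\subsection{Deformation to instantons on ALF spaces}

The end of an ALF space is fibered by circles. A finite-energy connection has a limiting holonomy around these circles, which is a conjugacy class $\hol$ in $G$ (Lemma \ref{lemma:hol}). We call $\hol$ \emph{regular} if its centralizer has abelian Lie algebra. For $\SU(N)$ this means that the eigenvalues are distinct.

Given a regular class and an energy bound $E_0$, let $\delta(M,E_0,\hol)$ denote the elliptic gap. This is the infimum of $\|F^+\|_2^2$ over the non-instanton Yang-Mills connections that can occur on $M$, at infinity, or as bubbles; see Definition \ref{defn:delta}. We will show that it is positive.

\begin{thm}\label{thm:alf}
Let $M$ be ALF. Let $A_0$ be a tame connection with $\|F_{A_0}\|_2^2\le E_0$ and $F^+_{A_0}\in L^p$ for some $1\le p<3/2$. Suppose that either
\begin{enumerate}
\item[(a)] the holonomy $\hol$ of $A_0$ at infinity is regular and $\|F_{A_0}^+\|_2^2<\delta(M,E_0,\hol)$, or
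\item[(b)] $\|F_{A_0}^+\|_{3/2}+\|F_{A_0}^+\|_2<\eps(M)$, where $\eps(M)>0$ depends only on $M$.
\end{enumerate}
Then the flow converges smoothly to an instanton $A_\infty$, and
$$\|F^+_{A(t)}\|_\infty=O\big(t^{-\frac{3}{2p}}\big),\qquad \|A(t)-A_\infty\|_\infty=O\big(t^{1-\frac{3}{2p}}\big).$$
The curvature converges in $L^2$. The limit has the same holonomy at infinity as $A_0$ and the same charge $\frac{1}{8\pi^2}\big(\|F^-\|_2^2-\|F^+\|_2^2\big)$.
\end{thm}

The $L^p$ norm may be arbitrarily large. The main point in case (a) is a substitute for the missing Sobolev inequality, Proposition \ref{prop:key}. The cubic term in the Weitzenb\"ock formula for $F^+$ is an alternating form that vanishes when two of its arguments commute. Regular holonomy therefore bounds this term by the derivative along the circles, except on a set whose volume is controlled by the energy. This set may move under the flow, but only its volume enters the estimate.

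Fix a bundle, $E_0$, a regular class $\hol$, and $1<p<3/2$. Let $\mathcal N$ be the set of connections that satisfy the hypotheses of Theorem \ref{thm:alf}(a). We give $\mathcal N$ the topology in which $A_i\to A$ when $\|F_{A_i}-F_A\|_2$, $\|F^+_{A_i}-F^+_A\|_p$ and every $\|\nabla_A^k(A_i-A)\|_\infty$ tend to zero.

\begin{cor}\label{cor:retract}
Yang-Mills flow defines a deformation retraction of $\mathcal N$ onto the set of instantons in $\mathcal N$.
\end{cor}

We do not compute $\delta(M,E_0,\hol)$, and we do not know whether smallness in $L^{3/2}$ is necessary when $\hol$ is not regular.

\subsection{Deformation to instantons on transient manifolds}

We call $M$ \emph{transient} if it has a positive Green's function and \emph{recurrent} otherwise. Write $P_t=e^{t\Delta}$ for the scalar heat semigroup. The next criterion requires neither finite energy nor any structure at infinity.

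\begin{thm}\label{thm:transient}
If $A_0$ is tame and
\begin{equation}\label{criterion}
\int_0^\infty\big\|P_t|F^+_{A_0}|\big\|_\infty\,dt<\frac{\sqrt3}{4},
\end{equation}
then the flow converges smoothly to an instanton. If $M$ is transient and $K\subset M$ is compact, then there is $\eps_K>0$ such that (\ref{criterion}) holds whenever $F^+_{A_0}$ is supported in $K$ and bounded by $\eps_K$.
\end{thm}

\subsection{Blowup at infinite time}

We say that the flow \emph{blows up at $x_0$ at infinite time} if it exists for all time and $\sup_U|F_{A(t)}|\to\infty$ for every neighborhood $U$ of $x_0$. The following theorem shows that transience and the condition $p<3/2$ are both needed.

\begin{thm}\label{thm:blowup}
Let $x_0\in M$. In each of the following cases there are tame, finite-energy $\SU(2)$-connections $A_\eps$, for $0<\eps<1$, which have the stated properties and whose flows blow up at $x_0$ at infinite time.
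\begin{enumerate}
\item[(a)] If $M$ is recurrent: $F^+_{A_\eps}$ is supported in a fixed compact set and $|F^+_{A_\eps}|\le C\eps$.
\item[(b)] If $M$ is ALF: $\|F^+_{A_\eps}\|_{3/2}+\|F^+_{A_\eps}\|_\infty\le C\eps$.
\item[(c)] If $M=\R^3\times S^1$: the bound in (b) holds, the energy is bounded independently of $\eps$, and the holonomy at infinity is any prescribed regular class.
\end{enumerate}
\end{thm}

Say that $M$ has the \emph{gap property} if, for each compact set $K$, the flow converges smoothly for all tame finite-energy $\SU(2)$-connections whose self-dual curvature is supported in $K$ and sufficiently small in $L^\infty$. Combining Theorems \ref{thm:transient} and \ref{thm:blowup}(a) with \cite{SZ} and the volume test (\ref{volumetest}) gives the following.

\begin{cor}
The manifold $M$ has the gap property if and only if it is transient. In particular, a non-flat gravitational instanton has the gap property if and only if it is ALE or ALF.
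\end{cor}

\section{Preliminaries}

\subsection{The heat kernel}

Since $M$ is Ricci-flat with bounded curvature, all derivatives of its curvature are bounded. The exponential maps therefore pull the metric back to uniformly smooth metrics on balls of a fixed radius. We call these balls \emph{local covers}. Working on them avoids any assumption on the injectivity radius.

Let $V(x,r)$ be the volume of $B_r(x)$. By Li and Yau \cite{LY}, the heat kernel satisfies
\begin{equation}\label{liyau}
p_t(x,y)\le \frac{C}{V(y,\sqrt t)}\,e^{-d(x,y)^2/5t}.
\end{equation}
By the same paper, $M$ is transient exactly when
\begin{equation}\label{volumetest}
\int_1^\infty\frac{dt}{V(x,\sqrt t)}<\infty,
\end{equation}
and the Green's function is then comparable to $\int_{d(x,y)^2}^\infty V(x,\sqrt t)^{-1}dt$. The maximum principle holds on $M$ for bounded subsolutions of the heat equation.

\subsection{Evolution of the self-dual curvature}

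A solution of (\ref{ymf}) is \emph{tame} if the bounds on the curvature and its derivatives are uniform on compact time intervals. The K\"ahler forms $\omega_1,\omega_2,\omega_3$ are a parallel frame for $\Lambda^2_+$. Write
$$F^+=\frac1{\sqrt2}\sum_a\omega_a\otimes f_a,\qquad f=(f_1,f_2,f_3),$$
so that $|f|=|F^+|$. The Weitzenb\"ock formula gives, for $(a,b,c)$ a cyclic permutation of $(1,2,3)$,
\begin{equation}\label{evol}
(\p_t+\nabla^*\nabla)f_a=\pm2\sqrt2\,[f_b,f_c].
\end{equation}
The sign depends only on conventions. For a triple $h=(h_1,h_2,h_3)$ in the Lie algebra, put
$$Q(h)=\langle[h_1,h_2],h_3\rangle.$$
Then $\langle(\p_t+\nabla^*\nabla)f,f\rangle=\pm6\sqrt2\,Q(f)$. Since $|[X,Y]|\le\sqrt2|X||Y|$, we have
$$6\sqrt2\,|Q(h)|\le c_0|h|^3,\qquad c_0=\frac4{\sqrt3}.$$
Kato's inequality now gives, in the weak sense,
\begin{equation}\label{kato}
(\p_t-\Delta)|f|\le c_0|f|^2.
\end{equation}
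For a tame solution and $s\le t$, the maximum principle yields
\begin{equation}\label{dom}
|f(t)|\le\exp\Big(c_0\int_s^t\|f\|_\infty\Big)\,P_{t-s}|f(s)|.
\end{equation}
In the same way, $|F(t)|\le CP_t|F(0)|$ on compact time intervals. Finite energy is therefore preserved, and in that case \cite[Lemma 3.2]{DW2} gives
\begin{equation}\label{energy}
\|F^\pm(t)\|_2^2+\int_0^t\|D^*F\|_2^2=\|F^\pm(0)\|_2^2.
\end{equation}

\subsection{Regularity and compactness}

Let $\delta_0$ be the infimum of $\|F^+\|_2^2$ over Yang-Mills $G$-connections on $S^4$ with $F^+\not\equiv0$. By \cite{GKS}, $\delta_0\ge8\pi^2$. We use three known results about smooth solutions of (\ref{ymf}). In (R1) and (R2), $B$ is a unit ball whose metric is sufficiently close to Euclidean, and the solution is defined on $B\times[-1,0]$.

\begin{enumerate}
\item[(R1)] \emph{$\eps$-regularity} \cite{St,W1,We}. There is $\eps_0>0$ such that if $\|F(t)\|_{L^2(B)}\le\eps_0$ for all $t$, then $|F(0)|\le C$ on $\frac12B$. A bound for $|F|$ on $B\times[-1,0]$ implies a bound for each $|\nabla^kF(0)|$ on $\frac12B$.

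\item[(R2)] \emph{Optimal split $\eps$-regularity} \cite[Theorem 3.3]{DW1}. Suppose that $\|F(t)\|^2_{L^2(B)}\le E_0$ and $\|F^+(t)\|_{L^2(B)}^2\le\gamma<\delta_0$ for all $t$. Then $|F^+(0)|\le C\sup_t\|F^+(t)\|_{L^2(B)}$ on $\frac12B$. The constant and the required closeness of the metric depend only on $E_0$, $\gamma$ and $G$.

\item[(R3)] \emph{Compactness} \cite{Sc,W3,U1}. Let $g_i\to g$ smoothly on an exhaustion of a 4-manifold $X$. Let $A_i$ be solutions for $g_i$ on $[-1,0]$ with uniformly bounded energy and $\iint|D^*F_{A_i}|^2\to0$. After passing to a subsequence and applying bundle isomorphisms, $A_i(0)$ converges smoothly on compact subsets of the complement of a finite set. The limit extends to a smooth Yang-Mills connection over $X$.
\end{enumerate}

\subsection{Control of the full curvature}

Waldron \cite{W1} discovered that $\int\|F^+\|_\infty\,dt$ controls the full curvature. We need a version that does not assume finite energy. The proof uses the stress-energy tensor, as in \cite{W2}.

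\begin{prop}\label{prop:control}
Let $A(t)$ be a tame solution on $[0,T)$, where $T\le\infty$, with $\int_0^T\|f\|_\infty\,dt<\infty$. Then $F$ is bounded on $M\times[0,T)$. If $T=\infty$, then the flow converges smoothly to a tame instanton $A_\infty$, and
\begin{equation}\label{tail}
\|\nabla^k_{A_0}(A(t)-A_\infty)\|_\infty\le C_k\int_{t-1}^\infty\|f\|_\infty\qquad\text{for }t\ge1.
\end{equation}
\end{prop}

\begin{proof}
Let $S_{ij}=\langle F_{ik},F_{jk}\rangle-\frac14g_{ij}\langle F_{kl},F_{kl}\rangle$. In dimension four, $|S|\le C|F^+||F^-|$. The Bianchi identity gives $\nabla^iS_{ij}=-\langle(D^*F)_k,F_{jk}\rangle$. Hence, for compactly supported $\varphi$,
$$\frac d{dt}\int\varphi|F|^2=-2\int\varphi|D^*F|^2+2\int\langle\nabla^2\varphi,S\rangle.$$
Take $\varphi=\chi^4$ with $0\le\chi\le1$, and set $n(\chi)=\big\||\nabla\chi|^2+|\nabla^2\chi|\big\|_2$. The right side is at most $Cn(\chi)\|f\|_\infty\|\chi^2F\|_2$, so
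\begin{equation}\label{local}
\|\chi^2F(t_2)\|_2\le\|\chi^2F(t_1)\|_2+Cn(\chi)\int_{t_1}^{t_2}\|f\|_\infty.
\end{equation}

Apply this on a local cover, with $\chi$ a standard cutoff for $B_R\subset B_{2R}$. Then $n(\chi)\le C$, independently of $R$. First choose $t_1<T$ so that the last term of (\ref{local}) is less than $\eps_0/2$ for all $t_2<T$. Then choose $R$ so small that $R^2<T-t_1$ and $\|F(t_1)\|_{L^2(B_{2R})}<\eps_0/2$ on every local cover. By (R1), $|F|\le CR^{-2}$ for $t\ge t_1+R^2$. Tameness covers the earlier times.

Now let $T=\infty$. By (R1), every $\nabla^kF$ is bounded on $M\times[0,\infty)$. Differentiating (\ref{evol}) gives
$$(\p_t-\Delta)|\nabla^kf|^2\le-2|\nabla^{k+1}f|^2+C_k\sum_{j\le k}|\nabla^jf|^2.$$
Bernstein's argument then gives $\|\nabla^kf(t)\|_\infty\le C_k\|f(t-1)\|_\infty$. Since $\p_tA=-2D^*F^+$, the same bound holds for $\nabla^k\p_tA$. By induction on $k$ it also holds with $\nabla_{A_0}$ in place of $\nabla_{A(t)}$, because the two differ by terms involving at most $k-1$ derivatives of $A(t)-A_0$. Integrating in time proves convergence and (\ref{tail}). The limit is an instanton because $\liminf\|f(t)\|_\infty=0$.
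\end{proof}

In view of Theorem \ref{thm:wp}, a maximal tame solution exists for all time if $F^+$ is bounded on bounded time intervals.

\section{Deformation to instantons on ALF spaces}

\subsection{ALF geometry}

We call $M$ \emph{ALF} if the complement of a compact set, or a double cover of it, is a principal circle bundle $\pi$ over $Y=\{y\in\R^3:|y|>R_0\}$ on which
$$\nabla^k(g-g_0)=O(|y|^{-\tau-k})\quad\text{for all }k\ge0,\qquad g_0=\pi^*g_{\R^3}+\theta^2.$$
Here $\tau>0$, and $\theta$ is a connection form, scaled so that the fibers have length $\ell$, whose curvature is a multiple of the area form of $S^2$. If there is a double cover, its deck transformation covers $y\mapsto-y$. This includes $\R^3\times S^1$ and all ALF gravitational instantons of cyclic or dihedral type \cite{Mi,CC}.

Such a manifold has positive injectivity radius, and $V(x,r)$ is comparable to $\min\{r^4,r^3\}$ uniformly in $x$. If $x_i\to\infty$, then $(M,x_i)$ converges smoothly to $\R^3\times S^1_\ell$, with the fibers converging to the circles $\{y\}\times S^1_\ell$.

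\begin{lemma}
For $w\in H^1(M)$, $W\ge0$ and $s\ge1$, we have
\begin{align}
\int Ww^2&\le C\big(\|W\|_{3/2}+\|W\|_2\big)\|\nabla w\|_2^2,\label{sobolev}\\
\|w\|_2^2&\le s\|\nabla w\|_2^2+Cs^{-3/2}\|w\|_1^2.\label{nash}
\end{align}
\end{lemma}

\begin{proof}
The Green's operator $\mathcal G$ has kernel at most $C(d^{-1}+d^{-2})$. In either variable, $d^{-1}$ is uniformly bounded in weak $L^3$ and $d^{-2}$ in weak $L^2$. The weak Young inequality gives $\langle\psi,\mathcal G\psi\rangle\le C(\|\psi\|_{6/5}^2+\|\psi\|_{4/3}^2)$. For $w\in C_c^\infty$ and $\psi=Ww$, H\"older's inequality then gives
$$\Big(\int Ww^2\Big)^2\le\langle\psi,\mathcal G\psi\rangle\|\nabla w\|_2^2\le C\big(\|W\|_{3/2}+\|W\|_2\big)\Big(\int Ww^2\Big)\|\nabla w\|_2^2.$$
This proves (\ref{sobolev}). For (\ref{nash}), the spectral theorem gives $\|w\|_2^2\le s\|\nabla w\|_2^2+\langle P_sw,w\rangle$, and we apply (\ref{liyau}).
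\end{proof}

\subsection{Holonomy at infinity}

Let $\mathcal C$ be the compact space of conjugacy classes of $G$, with the quotient metric. For $y\in Y$, let $w_A(y)\in\mathcal C$ be the holonomy of $A$ around $\pi^{-1}(y)$. The following lemma is the analogue of the $L^6$ decay of a finite-energy Higgs field on $\R^3$ (see \cite{Gr}).

\begin{lemma}\label{lemma:hol}
For each finite-energy connection $A$, there is a unique $\hol(A)\in\mathcal C$ such that $\dist(w_A,\hol(A))\in L^6(Y)$. Moreover,
\begin{equation}\label{L6}
\|\dist(w_A,\hol(A))\|_{L^6(Y)}\le C\|F_A\|_2.
\end{equation}
If $A'$ also has finite energy and $A-A'\in L^2$, then $\hol(A')=\hol(A)$.
\end{lemma}

\begin{proof}
The distance between the holonomies of the two ends of a cylinder is at most the integral of $|F_A|$ over the cylinder. Hence, for each $c\in\mathcal C$,
$$|\nabla\dist(w_A,c)|(y)\le C\int_{\pi^{-1}(y)}|F_A|.$$
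By the Sobolev inequality on $Y$, there is a constant $m(c)\ge0$ with $\|\dist(w_A,c)-m(c)\|_6\le C\|F_A\|_2$.

Since $Y$ has infinite measure, for any finitely many classes $c_j$ there are points $y$ at which all the differences $\dist(w_A(y),c_j)-m(c_j)$ are arbitrarily small. Applying this to two classes shows that $m$ is 1-Lipschitz. Applying it to a fine net in $\mathcal C$ shows that $\inf m=0$. So $m$ has a zero, which we call $\hol(A)$.

Uniqueness follows from the infinite measure of $Y$. So does the last claim, since $\dist(w_A,w_{A'})(y)\le\int_{\pi^{-1}(y)}|A-A'|$ belongs to $L^2(Y)$.
\end{proof}

By (\ref{energy}), $A(t)-A(0)\in L^2$. Thus $\hol$ is constant along a tame finite-energy solution.

We can now prove the main estimate. Generic holonomy is used in a related way in \cite{CLS} to obtain the decay of instantons on multi-Taub-NUT spaces. Here the connection satisfies no equation.

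\begin{prop}\label{prop:key}
Let $\hol$ be regular. There is a constant $\Lambda=\Lambda(M,G,E_0,\hol)$ with the following property. If $\|F_A\|_2^2\le E_0$ and $\hol(A)=\hol$, then every triple $h$ of sections of the adjoint bundle with $h,\nabla_Ah\in L^2$ satisfies
$$\int_M\frac{|Q(h)|}{|h|}\le\Lambda\,\|\nabla_Ah\|_2^2.$$
The integrand is taken to be zero where $h=0$.
\end{prop}

\begin{proof}
Choose $\rho>0$ so that the closed $\rho$-ball about $\hol$ consists of regular classes. For $g$ in one of these classes, $\ker(\Ad_g-1)$ is a Cartan subalgebra. Its dimension is constant, so by compactness there is $\mu>0$ with
$$|\Ad_gX-X|\ge\mu|X|\qquad\text{for }X\perp\ker(\Ad_g-1).$$

Call the fiber over $y$ \emph{good} if $\dist(w_A(y),\hol)\le\rho$. Along a good fiber, the adjoint bundle splits into two parallel subbundles: the fixed space of the holonomy and its orthogonal complement. Write $h=h^0+h^\perp$ accordingly. The trilinear form $Q$ is alternating and the fixed space is abelian, so $Q$ vanishes whenever two of its arguments lie in the fixed space. Expanding $Q(h^0+h^\perp)$ gives
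$$|Q(h)|\le C|h|\,|h^\perp|^2.$$
Parallel transport once around the fiber shows that, at each of its points,
$$\mu|h^\perp|\le\int_{\pi^{-1}(y)}|\nabla_Ah|.$$
By Cauchy-Schwarz and Fubini, the good fibers contribute at most $C\mu^{-2}\|\nabla_Ah\|_2^2$ to the integral.

Let $Z\subset M$ be the set not covered by good fibers. By (\ref{L6}), its volume is at most $C(1+\rho^{-6}E_0^3)$. On $Z$ we use $|Q(h)|/|h|\le|h|^2$. Applying (\ref{sobolev}) with $W=1_Z$ and $w=|h|$, together with Kato's inequality, bounds $\int_Z|h|^2$ by a constant times $\|\nabla_Ah\|_2^2$.
\end{proof}

\subsection{The elliptic gap}

\begin{defn}\label{defn:delta}
Consider the Yang-Mills connections $B$, on arbitrary $G$-bundles over $M$ or $\R^3\times S^1_\ell$, that satisfy
$$\|F_B\|_2^2\le E_0,\qquad\hol(B)=\hol,\qquad F_B^+\not\equiv0.$$
Let $\delta_1\in[0,\infty]$ be the infimum of $\|F_B^+\|_2^2$ over these. We set $\delta(M,E_0,\hol)=\min\{\delta_0,\delta_1\}$.
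\end{defn}

\begin{lemma}
If $\hol$ is regular, then $\delta(M,E_0,\hol)>0$.
\end{lemma}

\begin{proof}
Let $B$ be as in the definition, with $\|f\|_2\le1$. Applying (R2) to the static solution $B$ gives $\|f\|_\infty\le C\|f\|_2$. Pair (\ref{evol}) with $f$ and integrate, using cutoffs. This shows that $\nabla f\in L^2$, and Proposition \ref{prop:key} gives
$$\|\nabla f\|_2^2\le6\sqrt2\int|Q(f)|\le C\Lambda\|f\|_2\,\|\nabla f\|_2^2.$$
If $C\Lambda\|f\|_2<1$, then $f$ is parallel and square-integrable, hence zero. This contradicts $F_B^+\not\equiv0$.
\end{proof}

\begin{lemma}\label{lemma:vanish}
Let $A_0$ be tame, with $\|F_{A_0}\|_2^2\le E_0$ and $\|F^+_{A_0}\|_2^2\le\gamma<\delta_0$. Then the flow exists for all time, $f$ is bounded, and
\begin{equation}\label{supbound}
\|f(t+1)\|_\infty\le C(M,G,E_0,\gamma)\,\|f(t)\|_2.
\end{equation}
If hypothesis (a) of Theorem \ref{thm:alf} holds, then $\|f(t)\|_\infty\to0$.
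\end{lemma}

\begin{proof}
By (\ref{energy}), the energy bounds persist. Applying (R2) on balls of a small fixed radius bounds $f$ and gives (\ref{supbound}). Proposition \ref{prop:control} then gives long-time existence.

Assume (a), and suppose that $|f(x_i,t_i+1)|\ge\eta>0$ with $t_i\to\infty$. Since $f$ is bounded, (\ref{dom}) and (\ref{liyau}) provide $R,\eta'>0$ with
\begin{equation}\label{mass}
\int_{B_R(x_i)}|f(t_i)|\ge\eta'.
\end{equation}
After passing to a subsequence, $(M,x_i)$ converges to $X=M$ or to $X=\R^3\times S^1_\ell$. In the second case we first lift $x_i$ to the double cover of the end, if there is one.

By (\ref{energy}), $\int_{t_i-1}^{t_i}\|D^*F\|_2^2\to0$. So (R3) gives a Yang-Mills limit $B$ of $A(t_i)$ over $X$. Fatou's lemma gives $\|F_B\|_2^2\le E_0$ and $\|F_B^+\|_2^2<\delta_1$. The holonomies converge on all but finitely many fibers, so Fatou's lemma applied to (\ref{L6}) gives $\hol(B)=\hol$. Finally, (\ref{mass}) passes to the limit by bounded convergence, so $F_B^+\not\equiv0$. This contradicts the definition of $\delta_1$.
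\end{proof}

\subsection{Decay of the self-dual curvature}

Along a solution, let $\eta(t)\in[0,\infty]$ be the least constant such that
$$\int|f(t)|\,\frac{|Q(h)|}{|h|}\le\eta(t)\,\|\nabla_{A(t)}h\|_2^2$$
for all triples $h$ with $h,\nabla h\in L^2$. For $q>1$, set
$$a_q=\frac{\min\{1,q-1\}}{2\,(1+|q/2-1|)^2}.$$

\begin{lemma}\label{lemma:decay}
Let $A(t)$ be a tame solution on $[0,\infty)$ with $f(0)\in L^p$, where $1<p\le2$.
\begin{enumerate}
\item[(i)] If $q\ge p$ and $6\sqrt2\,\eta\le a_q$ on $[t_1,t_2]$, then
$$\|f(t_2)\|_q^q+a_q\int_{t_1}^{t_2}\big\|\nabla|f|^{q/2}\big\|_2^2\le\|f(t_1)\|_q^q.$$
\item[(ii)] Let $q=2^jp$. If $6\sqrt2\,\eta\le\min\{a_p,a_{2p},\dots,a_q\}$ on $[t_0,\infty)$, then on this interval
$$\|f(t)\|_q\le Ct^{-\frac32\left(\frac1p-\frac1q\right)}.$$
Here $C$ depends only on $M$, $p$, $q$, $t_0$ and a bound for $\|f(t_0)\|_p+\|f(t_0)\|_\infty$.
\end{enumerate}
\end{lemma}

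\begin{proof}
By (\ref{dom}), $f$ is bounded in $L^p\cap L^\infty$ on compact time intervals. Pairing (\ref{evol}) with $\chi^2f$ for cutoffs $\chi$ shows that $\nabla f$ is square-integrable in space-time over such intervals. This justifies the integration by parts below.

For $\kappa>0$, put $v=(|f|^2+\kappa^2)^{1/2}$ and $h=v^{q/2-1}f$. Then
$$\frac1q\frac d{dt}\int(v^q-\kappa^q)=-\int v^{q-2}\big(|\nabla f|^2+(q-2)|\nabla v|^2\big)\pm6\sqrt2\int v^{q-2}Q(f).$$
We have $|\nabla v|\le|\nabla f|$ and $|\nabla h|\le(1+|q/2-1|)\,v^{q/2-1}|\nabla f|$. So the first term on the right is at most $-2a_q\|\nabla h\|_2^2$. By homogeneity, $v^{q-2}Q(f)=|f|\,Q(h)/|h|$, so the second term is at most $a_q\|\nabla h\|_2^2$. Now integrate in time, apply Kato's inequality, and let $\kappa\to0$. This proves (i).

For (ii) we use Nash's argument \cite{Na}, with a time-dependent splitting as in \cite{Sb}, and induct on $j$. The case $j=0$ follows from (i). For $j\geq1$, let $z(t)=\|f(t)\|_q^q$ and fix $\nu>\frac32(\frac qp-1)$. For $t\ge\max\{t_0,\nu/a_q\}$, apply (\ref{nash}) with $w=|f|^{q/2}$ and $s=a_qt/\nu$. By (i) and the inductive hypothesis,
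$$z'+\frac\nu t\,z\le Ct^{-5/2}\|f\|_{q/2}^q\le Ct^{-1-\frac32\left(\frac qp-1\right)}$$
in the sense of distributions. Multiplying by $t^\nu$ and integrating gives $z\le Ct^{-\frac32(\frac qp-1)}$. On the remaining bounded interval, we use the fact that $z$ is nonincreasing.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alf}}

We take $\eps(M)\le1$. In both cases, Lemma \ref{lemma:vanish} then shows that the flow exists for all time with $f$ bounded. We claim that
\begin{equation}\label{integrable}
\int_0^\infty\|f\|_\infty\,dt<\infty.
\end{equation}
Since $f(0)\in L^p\cap L^2$, we may assume that $p\ge5/4$ while proving this.

We first show that $\eta(t)\to0$. In case (a), the energy does not increase and the holonomy at infinity is constant. Proposition \ref{prop:key} therefore applies at every time with the same constant, and gives $\eta(t)\le\Lambda\|f(t)\|_\infty$. This tends to zero by Lemma \ref{lemma:vanish}.

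In case (b), put $m(t)=\|f(t)\|_{3/2}+\|f(t)\|_2$. By (\ref{sobolev}), $\eta\le C_1m$, where $C_1$ depends only on $M$. Choose $\eps(M)$ so that
$$12\sqrt2\,C_1\eps(M)\le\min_{5/4\le q\le3}a_q.$$
By Lemma \ref{lemma:decay}(i), $m$ is nonincreasing as long as $m\le2\eps(M)$. By (\ref{dom}), $m(t)\le e^{C(t-s)}m(s)$ for $s\le t$. Together these show that $m<\eps(M)$ for all time. Lemma \ref{lemma:decay} now shows that $\|f\|_p$ is bounded and $\|f\|_{2p}\to0$. By interpolation $m\to0$, and so $\eta\to0$.

In either case, since $p<3/2$, we can choose $q=2^jp$ with
\begin{equation}\label{choiceq}
\frac32\Big(\frac1p-\frac1q\Big)>1.
\end{equation}
Lemma \ref{lemma:decay}(ii) applies for large $t_0$. By (\ref{dom}) and (\ref{liyau}), $\|f(t+1)\|_\infty\le C\|f(t)\|_q$. This proves (\ref{integrable}).

Now (\ref{dom}) gives
\begin{equation}\label{pointwise}
|f(t)|\le CP_t|f(0)|\qquad\text{for all }t\ge0.
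\end{equation}
Hence $\|f(t)\|_\infty=O(t^{-3/2p})$ for the original value of $p$. Proposition \ref{prop:control} gives smooth convergence at the stated rate.

It remains to show that no energy escapes to infinity. Let $\chi_R$ be a standard cutoff function of $|y|$ that vanishes for $|y|\le R$ and equals $1$ for $|y|\ge2R$. Cubic volume growth gives $n(\chi_R)\le CR^{-1/2}$. Apply (\ref{local}) to $\chi_R(1-\chi_{R'})$ and let $R'\to\infty$. This yields
\begin{equation}\label{tight}
\|\chi_R^2F(t)\|_2\le\|\chi_R^2F(0)\|_2+CR^{-1/2}\int_0^\infty\|f\|_\infty.
\end{equation}
Since $F(t)\to F_{A_\infty}$ uniformly, it follows that the convergence also holds in $L^2$. By (\ref{energy}), the charge is preserved in the limit. Fatou's lemma applied to (\ref{L6}) shows that the holonomy at infinity is preserved as well. \qed

\subsection{Proof of Corollary \ref{cor:retract}}

The flow preserves $\mathcal N$, its limit lies in $\mathcal N$, and it fixes instantons. It remains to show that $A_i(t_i)\to A(t)$ whenever $A_i\to A$ in $\mathcal N$ and $t_i\to t$ in $[0,\infty]$.

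Suppose first that $t<\infty$. Uniform convergence with all derivatives follows from Theorem \ref{thm:wp}. We also have $|F_i(t_i)|\le CP_{t_i}|F_i(0)|$ and $|f_i(t_i)|\le CP_{t_i}|f_i(0)|$, and the right sides converge in $L^2$ and $L^p$, respectively. Dominated convergence handles the two integral norms.

Now let $t=\infty$, and fix $q$ as in (\ref{choiceq}). Since $\|f(T)\|_2\to0$ as $T\to\infty$, the previous paragraph lets us make $\|f_i(T)\|_2$ as small as we wish by taking first $T$ and then $i$ large. By (\ref{energy}), (\ref{supbound}) and Proposition \ref{prop:key}, Lemma \ref{lemma:decay}(ii) then applies to all these solutions with $t_0=T+1$ and a single constant. Thus the functions $\|f_i(\cdot)\|_\infty$ have a common integrable majorant.

The constants in (\ref{tail}), (\ref{pointwise}) and (\ref{tight}) are therefore independent of $i$. The first of these estimates gives $A_i(t_i)\to A_\infty$ uniformly with all derivatives. The second gives $\|f_i(t_i)\|_p\to0$, because $p>1$. The third gives convergence of the curvature in $L^2$. \qed

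\section{Deformation to instantons on transient manifolds}

\begin{proof}[Proof of Theorem \ref{thm:transient}]
We use Weissler's supersolution \cite{Ws} for the semilinear heat equation. Put
$$k(t)=\Big(1-c_0\int_0^t\big\|P_s|f(0)|\big\|_\infty\,ds\Big)^{-1},\qquad U=k(t)\,P_t|f(0)|.$$
By (\ref{criterion}), $k$ is positive and bounded. Moreover,
$$(\p_t-\Delta)U=c_0k^2\,\big\|P_t|f(0)|\big\|_\infty\,P_t|f(0)|\ge c_0U^2.$$
By (\ref{kato}) and the maximum principle, $|f|\le U$ as long as the solution exists. So $\|f\|_\infty$ is integrable, and Proposition \ref{prop:control} gives long-time existence and convergence.

If $|f(0)|\le\eps1_K$ and $x\in K$, then (\ref{liyau}) gives
$$\big\|P_t|f(0)|\big\|_\infty\le\eps\min\Big\{1,\frac{C_K}{V(x,\sqrt t)}\Big\}.$$
The second assertion now follows from (\ref{volumetest}).
\end{proof}

\section{Blowup at infinite time}

We use the complex structure with K\"ahler form $\omega_1$ and holomorphic volume form $\Omega=\omega_2+i\omega_3$, and we write $\Lambda_\omega$ for contraction with $\omega_1$. A connection is \emph{integrable} if $F^{0,2}=0$, or equivalently $f_2=f_3=0$. Let $r$ denote the distance from $x_0$.

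\subsection{A criterion for blowup}

\begin{lemma}\label{lemma:section}
Let $A_0$ be a tame integrable $\SU(2)$-connection on a bundle $E$, and let $L$ be a flat unitary line bundle. Suppose that $E\otimes L^{-1}$ has a holomorphic section $\sigma_0$ that has a nondegenerate zero at $x_0$ and tends to zero at infinity. Then the flow blows up at $x_0$ at infinite time.
\end{lemma}

\begin{proof}
By (\ref{evol}), $(\p_t-\Delta)(|f_2|^2+|f_3|^2)\le C|f_1|(|f_2|^2+|f_3|^2)$. So the connection stays integrable. Then $|f_1|$ is a subsolution of the heat equation, and the flow exists for all time.

As observed by Donaldson \cite{Do}, the flow now reads $\p_t\db_A=\db_A(i\Lambda_\omega F)$ and is induced by complex gauge transformations. Define $g(t)$ by $\p_tg=-i\Lambda_\omega F\,g$ and $g(0)=1$. Then $\det g=1$, and $\sigma=g\sigma_0$ is holomorphic for $A(t)$. A holomorphic section satisfies $\nabla^*\nabla\sigma=i\Lambda_\omega F\,\sigma$, so $(\p_t+\nabla^*\nabla)\sigma=0$. Hence $|\sigma(t)|\le P_t|\sigma_0|$. Since $|\sigma_0|$ vanishes at infinity and $M$ has infinite volume, (\ref{liyau}) gives
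$$\|\sigma(t)\|_\infty\to0.$$

On the other hand, $\sigma_0(x_0)=0$, so $\nabla\sigma(x_0,t)=g(x_0,t)\nabla\sigma_0(x_0)$. This is a complex-linear map between two-dimensional spaces whose determinant is nonzero and independent of $t$. Therefore $|\nabla\sigma(x_0,t)|\ge c>0$.

Suppose that $F(t_i)$ were uniformly bounded on a neighborhood of $x_0$ for some $t_i\to\infty$. On a small fixed ball, Uhlenbeck's Coulomb gauge \cite{U2} would bound the connection forms in $W^{1,q}$ for some $q>4$. Interior estimates for $\db_A\sigma=0$ would then give $|\nabla\sigma(x_0,t_i)|\le C\|\sigma(t_i)\|_\infty\to0$, a contradiction.
\end{proof}

\subsection{A family of integrable connections}

Let $\phi>0$ be a function and $\beta$ a $\db$-closed $(0,1)$-form on $M\setminus\{x_0\}$. On the trivial $\C^2$-bundle, set
\begin{equation}\label{ansatz}
A=\begin{pmatrix}\frac12(\db-\p)\log\phi&\eps\beta/\phi\\[1mm]-\eps\bar\beta/\phi&-\frac12(\db-\p)\log\phi\end{pmatrix}.
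\end{equation}
This $\SU(2)$-connection is integrable, and $\sigma_0=(\phi^{-1/2},0)$ is a holomorphic section.

\begin{lemma}\label{lemma:ansatz}
Let $u$ be a real function with $-\Delta u=4\pi^2\delta_{x_0}$. Let $\chi\ge0$ be a smooth function on the range of $u$, with $\chi(s)=s$ for $s\ge1$. Take
$$\beta=\tfrac12\,\iota_{\nabla u}\bar\Omega,\qquad\phi=1+\eps\chi(u).$$
Then $\db\beta=0$, and the connection (\ref{ansatz}) satisfies
\begin{equation}\label{Fplus}
|F^+|=\frac{|\nabla u|^2}{2\phi^2}\,\big|\eps\phi\,\chi''(u)+\eps^2\big(1-\chi'(u)^2\big)\big|.
\end{equation}
The bundle and the connection extend smoothly over $x_0$, and $\sigma_0$ has a nondegenerate zero there.
\end{lemma}

Where $\chi(s)=s$, this is the classical 't~Hooft ansatz; see \cite{AHS,EH}.

\begin{proof}
The curvature at a point involves only parallel tensors and the first two covariant derivatives of $u$. We may therefore compute on $\C^2$, with $\Omega=dz_1\wedge dz_2$. Writing $u_j=\p u/\p z_j$, we have $\beta=u_1d\bar z_2-u_2d\bar z_1$, and so $\db\beta=\frac14(\Delta u)\bar\Omega=0$. The curvature has entries
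$$F_{11}=\p\db\log\phi+\frac{\eps^2}{\phi^2}\,\bar\beta\wedge\beta,\qquad F_{12}=\eps\phi\,\p\big(\beta/\phi^2\big).$$
Since $\phi$ is a function of $u$, we have $\p_{z_2}(u_1/\phi^2)=\p_{z_1}(u_2/\phi^2)$. Thus $\Lambda_\omega F_{12}=0$. Also,
$$i\Lambda_\omega F_{11}=\frac12\Big(\Delta\log\phi+\frac{\eps^2|\nabla u|^2}{\phi^2}\Big).$$
Here $|F^+|=|\Lambda_\omega F_{11}|$, which gives (\ref{Fplus}).

Near $x_0$ we have $\phi=1+\eps u$, so $F^+=0$ there and $A$ is a linear expression in $d\log\phi$. Consider the model connection on $\C^2\setminus\{0\}$ obtained by replacing $\phi$ with $r^{-2}$ in this expression. It is an instanton whose connection form is invariant under dilations. Its Chern-Simons integrals over concentric spheres therefore agree, so it is flat.

Rescale the annulus $\{\lambda<r<2\lambda\}$ to unit size. By the standard expansion of a fundamental solution, the metric and $d\log\phi$ differ from those of the model by $O(\lambda)$ in $C^1$. Hence $|F|=O(r^{-1})$, and $A$ has finite energy near $x_0$. By Uhlenbeck's theorem \cite{U1}, the singularity is removable. The section $\sigma_0$ extends by Hartogs's theorem. Since $|\sigma_0|=\phi^{-1/2}$ is comparable to $r$, its zero is nondegenerate.
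\end{proof}

\begin{lemma}\label{lemma:evans}
If $M$ is recurrent, then there is a solution of $-\Delta u=4\pi^2\delta_{x_0}$ that tends to $-\infty$ at infinity.
\end{lemma}

\begin{proof}
By Hansen and Netuka \cite{HN}, the complement of a closed ball in $M$ carries a harmonic function $e$ tending to $+\infty$. Modify $e$ on a compact set so that it is smooth on $M$. Its flux through a high regular level set is positive, so we can scale it to have $\int\Delta e=4\pi^2$. Let $u_0$ be compactly supported and smooth away from $x_0$, with $-\Delta u_0=4\pi^2\delta_{x_0}$ near $x_0$. Then
$$\Delta(u_0-e)=-4\pi^2\delta_{x_0}+\psi,$$
where $\psi\in C_c^\infty$ has integral zero. It suffices to find a bounded solution of $\Delta w=\psi$ and put $u=u_0-e-w$.

Write $\psi=\operatorname{div}X$ with $X$ compactly supported. Solve the Neumann problems $\Delta w_j=\psi$ on a smooth connected exhaustion, with $w_j(x_0)=0$. Then $\|\nabla w_j\|_2\le\|X\|_2$, so elliptic estimates bound $w_j$ uniformly on compact sets. By the maximum principle and Hopf's lemma, the extreme values of $w_j$ are attained on the support of $\psi$. A subsequence therefore converges to a bounded solution.
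\end{proof}

\subsection{Proof of Theorem \ref{thm:blowup}}

In each case we will have $\phi\to\infty$ at infinity, so that $\sigma_0\to0$. By Lemma \ref{lemma:section}, it then suffices to check tameness, finite energy and the bound on $F^+$.

In case (a), take $u$ from Lemma \ref{lemma:evans}, and choose $\chi$ with $\chi(s)=|s|$ for $|s|\ge1$. By (\ref{Fplus}), $F^+$ is supported in the compact set $\{|u|\le1\}$ and is $O(\eps)$.

In case (b), let $u$ be $4\pi^2$ times the minimal Green's function, so that $u$ is comparable to $r^{-1}$ at infinity. Choose $\chi$ with $\chi(s)=\log\log(1/s)$ for small $s$. The Cheng-Yau estimate \cite{CY} gives $|\nabla u|\le Cu/r$. So (\ref{Fplus}) yields
\begin{equation}\label{borderline}
|F^+|\le\frac{C\eps}{(1+r)^2\log(2+r)}.
\end{equation}
By cubic volume growth, the right side has $L^{3/2}$ norm at most $C\eps$.

To check tameness and finite energy, put $v=\phi$ in case (a) and $v=u$ in case (b). Near infinity, $v$ is positive and harmonic, and $A$ is linear in $d\log v$. The coefficients are functions of $\log v$ that are bounded together with all their derivatives. Harnack's inequality and elliptic estimates on local covers bound $\nabla^k\log v$ for $k\ge1$. Hence $A$ is tame, and
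$$|F|\le C\Big(\frac{|\nabla^2v|}{v}+\frac{|\nabla v|^2}{v^2}\Big).$$
The Bochner formula $\Delta|\nabla v|^2=2|\nabla^2v|^2$ gives
$$\int\frac{\zeta^2}{v^2}|\nabla^2v|^2\le4\int|\nabla(\zeta/v)|^2|\nabla v|^2$$
for cutoffs $\zeta$ supported near infinity. We can take $|\nabla\zeta|\le C/r$, and $|\nabla v|\le Cv/r$ by \cite{CY}. The energy is therefore finite provided that $r^{-2}|\nabla v|^2/v^2$ is integrable near infinity. In case (b), this function is $O(r^{-4})$. In case (a), the high level sets of $v$ are compact and carry a constant flux, so the coarea formula gives $\int|\nabla v|^2/v^2\le C\int_1^\infty s^{-2}ds$. This completes cases (a) and (b).

In case (c), let $L$ be the flat line bundle for which $L\oplus L^{-1}$ has the prescribed holonomy. Regularity means that $L^2$ has nontrivial holonomy around the circle. The Green's section $u$ of $L^2$ with pole at $x_0$ therefore decays exponentially, together with its derivatives. Normalize it so that $u-r^{-2}$ is smooth near $x_0$ in a parallel trivialization.

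The $L^2$-valued form $\frac12\iota_{\nabla u}\bar\Omega$ is $\db$-closed. Near $x_0$ it differs from $\beta_0=\frac12\iota_{\nabla r^{-2}}\bar\Omega$ by a smooth $\db$-closed form. By the Dolbeault lemma, we can subtract $\db$ of a compactly supported section to obtain a $\db$-closed form $\beta$ that equals $\beta_0$ near $x_0$. Let $\phi=1+\eps\psi$, where $\psi>0$ is smooth away from $x_0$, equals $r^{-2}$ near $x_0$, and equals $\log\log|y|$ near infinity.

Adding (\ref{ansatz}) to the flat connection on $L\oplus L^{-1}$ gives an integrable connection, and $\sigma_0$ is a holomorphic section of this bundle twisted by $L^{-1}$. Near $x_0$, the connection is the standard charge-one instanton of scale $\sqrt\eps$, and the local conclusions of Lemma \ref{lemma:ansatz} apply. Elsewhere, the full curvature obeys the bound (\ref{borderline}), and all its derivatives are bounded. So the connection is tame and its energy is bounded independently of $\eps$. The added connection form tends to zero at infinity, so the holonomy there is that of $L\oplus L^{-1}$. \qed

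\appendix

\section{Well-posedness for tame connections}

It is noted in \cite{DW2} that the literature lacks a treatment of well-posedness for (\ref{ymf}) on complete manifolds. For tame data the usual methods apply, as follows.

\begin{thm}\label{thm:wp}
A tame connection $A_0$ is the initial value of a unique maximal tame solution on $[0,T)$. If $T<\infty$, then the curvature is unbounded on $M\times[0,T)$. If $A_i\to A_0$ uniformly with all derivatives and $T'<T$, then $A_i(t)$ exists on $[0,T']$ for large $i$ and converges to $A(t)$ in the same sense, uniformly in $t$.
\end{thm}

\begin{proof}
Let $\nabla_0=\nabla_{A_0}$, and use it to define the uniform $C^k$ norms. The semigroup $S_t=e^{-t\nabla_0^*\nabla_0}$ does not increase the supremum norm, by Kato's inequality. Interior estimates in radial gauge on local covers show that it preserves the class of sections with all derivatives bounded. The commutator of $\nabla_0$ with $\nabla_0^*\nabla_0$ has bounded coefficients, so Bernstein's argument gives
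$$\|S_ta\|_{C^k}+\sqrt t\,\|S_ta\|_{C^{k+1}}\le C_k\|a\|_{C^k}\qquad\text{for }t\le1.$$

Following Donaldson and DeTurck (see \cite{St}), we solve $\p_t\tilde A=-D_{\tilde A}^*F_{\tilde A}-D_{\tilde A}D_{\tilde A}^*a$ for $\tilde A=A_0+a$. This equation has the form
$$(\p_t+\nabla_0^*\nabla_0)a=-D_{A_0}^*F_{A_0}+F_{A_0}\#a+a\#\nabla_0a+a\#a\#a,$$
where $\#$ denotes bilinear algebraic operations. If $\|a(0)\|_{C^1}\le1$, then Picard iteration converges in $C^1$ on an interval whose length depends only on $M$, $G$ and the tameness bounds of $A_0$. The estimates above and Gronwall's inequality give bounds, and continuous dependence on $a(0)$, in every $C^k$ on the same interval. Now solve $g^{-1}\p_tg=-D_{\tilde A}^*a$ with $g(0)=1$. Then $A=g(\tilde A)$ is a tame solution of (\ref{ymf}), and it also depends continuously on the data.

For uniqueness we use the energy method of Kotschwar \cite{Ko}. Let $A$ and $A'$ be tame solutions with the same initial value, and put $b=A-A'$ and $X=F_A-F_{A'}$. On compact time intervals both are bounded, and
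$$|\p_tb|\le C(|\nabla_AX|+|b|),\qquad(\p_t+\nabla_A^*\nabla_A)X=\nabla_A^*(b\#F_{A'})+O(|X|+|b|).$$
Let $r$ be the distance from a fixed point, and put $I(t)=\int e^{-r}(|X|^2+|b|^2)$. This is finite because $M$ has polynomial volume growth. Integrating by parts and absorbing the gradient terms gives $I'\le CI$. Hence $I\equiv0$.

If the curvature is bounded on $[0,T)$ with $T<\infty$, then so are its derivatives, by (R1). The solution can then be restarted near $T$ for a uniform length of time, which contradicts maximality. Finally, continuous dependence on $[0,T']$ follows by applying the short-time statement finitely many times.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A \textbf{362} (1978).

\bibitem{Ba} S. Bando, \emph{Einstein-Hermitian metrics on non-compact K\"ahler manifolds}, in: Einstein metrics and Yang-Mills connections, Dekker, 1993.

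\bibitem{BL} J.-P. Bourguignon and H. B. Lawson, \emph{Stability and isolation phenomena for Yang-Mills fields}, Comm. Math. Phys. \textbf{79} (1981).

\bibitem{CC} G. Chen and X. Chen, \emph{Gravitational instantons with faster than quadratic curvature decay (II)}, J. Reine Angew. Math. \textbf{756} (2019).

\bibitem{CY} S. Y. Cheng and S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975).

\bibitem{CLS} S. Cherkis, A. Larra\'in-Hubach and M. Stern, \emph{Instantons on multi-Taub-NUT spaces I: asymptotic form and index theorem}, J. Differential Geom. \textbf{119} (2021).

\bibitem{DW1} A. Dayaprema and A. Waldron, \emph{Parabolic gap theorems for the Yang-Mills energy}, arXiv preprint, 2024.

\bibitem{DW2} A. Dayaprema and A. Waldron, \emph{Convergence of the Yang-Mills flow on ALE gravitational instantons}, arXiv:2605.10814.

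\bibitem{Do} S. K. Donaldson, \emph{Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. \textbf{50} (1985).

\bibitem{EH} G. Etesi and T. Hausel, \emph{On Yang-Mills instantons over multi-centered gravitational instantons}, Comm. Math. Phys. \textbf{235} (2003).

\bibitem{Gr} D. Groisser, \emph{Integrality of the monopole number in $\SU(2)$ Yang-Mills-Higgs theory on $\R^3$}, Comm. Math. Phys. \textbf{93} (1984).

\bibitem{GKS} M. Gursky, C. Kelleher and J. Streets, \emph{A conformally invariant gap theorem in Yang-Mills theory}, Comm. Math. Phys. \textbf{361} (2018).

\bibitem{GNT} S. Gustafson, K. Nakanishi and T.-P. Tsai, \emph{Asymptotic stability, concentration, and oscillation in harmonic map heat-flow, Landau-Lifshitz, and Schr\"odinger maps on $\R^2$}, Comm. Math. Phys. \textbf{300} (2010).

\bibitem{HN} W. Hansen and I. Netuka, \emph{On the existence of Evans potentials}, Math. Ann. \textbf{356} (2013).

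\bibitem{Ha} A. Hassell, \emph{The Yang-Mills-Higgs heat flow on $\R^3$}, J. Funct. Anal. \textbf{111} (1993).

\bibitem{Ko} B. Kotschwar, \emph{An energy approach to the problem of uniqueness for the Ricci flow}, Comm. Anal. Geom. \textbf{22} (2014).

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986).

\bibitem{Mi} V. Minerbe, \emph{On the asymptotic geometry of gravitational instantons}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010).

\bibitem{MO} Min-Oo, \emph{An $L_2$-isolation theorem for Yang-Mills fields}, Compositio Math. \textbf{47} (1982).

\bibitem{Na} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958).

\bibitem{NR} L. Ni and H. Ren, \emph{Hermitian-Einstein metrics for vector bundles on complete K\"ahler manifolds}, Trans. Amer. Math. Soc. \textbf{353} (2001).

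\bibitem{OT} S.-J. Oh and D. Tataru, \emph{The Yang-Mills heat flow and the caloric gauge}, Ast\'erisque \textbf{436} (2022).

\bibitem{Sc} A. Schlatter, \emph{Long-time behaviour of the Yang-Mills flow in four dimensions}, Ann. Global Anal. Geom. \textbf{15} (1997).

\bibitem{Sb} M. E. Schonbek, \emph{$L^2$ decay for weak solutions of the Navier-Stokes equations}, Arch. Rational Mech. Anal. \textbf{88} (1985).

\bibitem{SWZZ} Y. Sire, J. Wei, Y. Zheng and Y. Zhou, \emph{Global oscillatory solutions for the Yang-Mills heat flow}, arXiv:2601.21017.

\bibitem{St} M. Struwe, \emph{The Yang-Mills flow in four dimensions}, Calc. Var. Partial Differential Equations \textbf{2} (1994).

\bibitem{SZ} S. Sun and R. Zhang, \emph{Collapsing geometry of hyperk\"ahler 4-manifolds and applications}, Acta Math. \textbf{232} (2024).

\bibitem{U1} K. Uhlenbeck, \emph{Removable singularities in Yang-Mills fields}, Comm. Math. Phys. \textbf{83} (1982).

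\bibitem{U2} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. \textbf{83} (1982).

\bibitem{W1} A. Waldron, \emph{Instantons and singularities in the Yang-Mills flow}, Calc. Var. Partial Differential Equations \textbf{55} (2016).

\bibitem{W2} A. Waldron, \emph{Long-time existence for Yang-Mills flow}, Invent. Math. \textbf{217} (2019).

\bibitem{W3} A. Waldron, \emph{Uhlenbeck compactness for Yang-Mills flow in higher dimensions}, Calc. Var. Partial Differential Equations \textbf{62} (2023).

\bibitem{We} B. Weinkove, \emph{Singularity formation in the Yang-Mills flow}, Calc. Var. Partial Differential Equations \textbf{19} (2004).

\bibitem{Ws} F. B. Weissler, \emph{Existence and non-existence of global solutions for a semilinear heat equation}, Israel J. Math. \textbf{38} (1981).

\end{thebibliography}

\end{document}
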